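\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\boxp}{\blacksquare_P}
\newcommand{\boxf}{\blacksquare_F}
\newcommand{\diap}{\blacklozenge_P}
\newcommand{\diaf}{\blacklozenge_F}
\newcommand{\ts}{\mathsf{TS4}}
\newcommand{\mst}{\mathsf{MS4.t}}
\newcommand{\ms}{\mathsf{MS4}}
\newcommand{\mipc}{\mathsf{MIPC}}
\newcommand{\ipc}{\mathsf{IPC}}
\newcommand{\sfour}{\mathsf{S4}}
\newcommand{\inn}{\mathsf{i}}
\newcommand{\cl}{\mathsf{c}}
\newcommand{\B}{\mathfrak{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Temporal interpretation via finite lattices]{Temporal interpretation of monadic intuitionistic quantifiers: A proof via finite lattices}
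\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezhanishvili and Carai showed that reading $\forall$ as ``always in the future'' and $\exists$ as ``sometime in the past'' translates the monadic intuitionistic calculus $\mipc$ fully and faithfully into a tense logic $\ts$. We give a short algebraic proof of this theorem. It rests on the observation that the main axiom of $\ts$ is precisely the Frobenius law for the past diamond on open elements. The same observation yields the rest of their diagram of full and faithful translations between $\mipc$, $\ms$, $\ts$, and $\mst$. Along the way we obtain the finite model property (fmp) for all four logics. The proofs require neither canonical frames nor Kripke completeness, and the latter is recovered as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

In an intuitionistic Kripke model, a universal statement makes a claim about all later stages, while an existential statement reports a witness that has already been found. Bezhanishvili and Carai \cite{BC20,BC23} made this temporal reading precise for Prior's calculus $\mipc$, which axiomatizes the one-variable fragment of intuitionistic predicate logic \cite{Bul66}. They introduced a tense extension $\ts$ of $\sfour$ and a translation $(-)^\natural$ that sends $\forall$ to the future box and $\exists$ to the past diamond. Their main theorem states that this translation is \emph{full and faithful}: a formula is provable in $\mipc$ exactly when its translation is provable in $\ts$.

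They also related $(-)^\natural$ to the G\"odel translation $(-)^t$ of $\mipc$ into the monadic modal logic $\ms$, which Fischer Servi \cite{FS77} had shown to be full and faithful. The outcome is the diagram below, where $\mst$ is the tense version of $\ms$. All five arrows are full and faithful, the three paths from $\mipc$ to $\mst$ agree up to provable equivalence, and all four logics have the fmp.
\[
\begin{tikzcd}
& \ms \arrow[rd, "(-)^\#"] & \\
\mipc \arrow[ru, "(-)^t"] \arrow[rd, "(-)^\natural"'] \arrow[rr, "(-)^\flat"] & & \mst \\
& \ts \arrow[ru, "(-)^\dagger"'] &
\end{tikzcd}
\]
The proof in \cite{BC20} first establishes Kripke completeness of each logic. This uses the prime filter representation of monadic Heyting algebras from \cite{Bez99} and an ultrafilter representation for each classical system. Truth is then transferred between the different kinds of frames, and the fmp is proved by a further, algebraic, argument.

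In this paper we prove all these statements about the diagram without passing through frames. The key step is Lemma~\ref{lem:key}, which shows that the axiom $\diaf p\to\Diamond(\diaf p\wedge\diap p)$ of $\ts$ amounts to the Frobenius law $\diap(h\wedge\diap a)=\diap h\wedge\diap a$ for $h=\Box h$. This is also the law that governs $\exists$ in $\mipc$. It follows at once that the open elements of a $\ts$-algebra form a monadic Heyting algebra, and that every finite monadic Heyting algebra is of this form. The same law reduces the problem to finite algebras (Lemma~\ref{lem:finite}). These two lemmas give the main theorem (Theorem~\ref{thm:main}), and in Section~\ref{sec:mst} they are reused for the rest of the diagram. Besides the Lindenbaum--Tarski construction, we assume only textbook facts on finite distributive lattices.

The strategy of combining open elements with finite algebras goes back to McKinsey and Tarski \cite{MT44,MT48}. As is recalled in \cite{BC20}, Fischer Servi \cite{FS78} applied it to $(-)^t$, and her argument is the closest predecessor of ours. The fmp of $\mipc$ is due to Bull \cite{Bul65}, with corrections by Fischer Servi \cite{FS78} and Ono \cite{Ono77}. Lemma~\ref{lem:finite} is the known local finiteness of distributive lattices with a quantifier (see \cite{Cig91,Cig96}, and \cite{Bas58} for the boolean case), and our finite algebras for $\ms$ and $\mst$ are a variant of those in \cite[Sec.~5]{BC20}. We include proofs of all these facts. Our contribution is Lemma~\ref{lem:key} and the resulting direct treatment of $\ts$ and of the translations into and out of it.

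\section{Quantifiers on distributive lattices}

Throughout, \emph{lattice} means bounded distributive lattice, and sublattices contain $0$ and $1$. We use freely that finitely generated lattices and boolean algebras are finite, and that a finite lattice embeds into the powerset of its set of join-irreducible elements via $a\mapsto\{j\mid j\le a\}$ (see, e.g., \cite{DP02}).

\begin{definition}
Let $D$ be a lattice.
\begin{enumerate}
\item An \emph{interior operator} on $D$ is a map $\inn:D\to D$ that preserves $\wedge$ and $1$ and satisfies $\inn\inn a=\inn a\le a$. A \emph{closure operator} is defined dually.
\item A \emph{quantifier} on $D$ is a closure operator $\cl$ satisfying the \emph{Frobenius law}
\[
\cl(a\wedge k)=\cl a\wedge k \quad\text{for all } a\in D \text{ and all fixpoints } k \text{ of } \cl.
\]
\item For a sublattice $K$ of $D$ and $a\in D$, put
\[
\inn_K a=\max\{k\in K\mid k\le a\},\qquad \cl_K a=\min\{k\in K\mid a\le k\}
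\]
whenever these exist. We call $\inn_K$ or $\cl_K$ \emph{total} if it is defined on all of $D$.
\end{enumerate}
\end{definition}

The inequality $\le$ in the Frobenius law holds for every closure operator. The following facts are also immediate from the definitions.

\begin{remark}\label{rem:basic}
\begin{enumerate}
\item[]
\item The fixpoints of an interior operator $\inn$ form a sublattice $K$, and $\inn=\inn_K$. Conversely, a total $\inn_K$ is an interior operator whose set of fixpoints is $K$. The same holds for closure operators and $\cl_K$.
\item If $K$ is finite, then $\inn_K$ and $\cl_K$ are total.
\item If $K'$ is a sublattice of $K$ and $\inn_Ka\in K'$, then $\inn_{K'}a=\inn_Ka$. Likewise, if $\cl_Ka\in K'$, then $\cl_{K'}a=\cl_Ka$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:finite}
If $\cl$ is a quantifier on a lattice $D$, then each finite $S\subseteq D$ is contained in a finite sublattice $L$ of $D$ that is closed under $\cl$.
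\end{lemma}

\begin{proof}
We may assume that $S$ is a sublattice. Let $T$ be the sublattice generated by $\cl[S]$. It is finite and consists of fixpoints of $\cl$. Let $L$ be the finite sublattice generated by $S\cup T$. Each element of $L$ is a finite join of elements $s\wedge k$ with $s\in S$ and $k\in T$. Since $\cl$ preserves finite joins and $\cl(s\wedge k)=\cl s\wedge k\in T$, we have $\cl[L]\subseteq L$.
\end{proof}

\section{Translation of $\mipc$ into $\ts$}\label{sec:ts}

In this section we prove the main theorem. As usual, each modal logic is understood to be closed under modus ponens, substitution, replacement of provably equivalent formulas, and necessitation for each of its boxes (including $\forall$). By the Lindenbaum--Tarski construction, its theorems are the formulas that take the value $1$ under all valuations in all algebras for the logic. It has the \emph{fmp} if each non-theorem is refuted in a finite such algebra.

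\subsection{$\mipc$}

The language of $\mipc$ has the connectives $\bot,\wedge,\vee,\to$ and the modalities $\forall,\exists$.

\begin{definition}
The logic $\mipc$ extends $\ipc$ by the $\sfour$-axioms for $\forall$ together with
\begin{gather*}
\exists(p\vee q)\leftrightarrow(\exists p\vee\exists q),\qquad p\to\exists p,\qquad \exists\exists p\to\exists p,\\
(\exists p\wedge\exists q)\to\exists(\exists p\wedge q),\qquad \exists\forall p\leftrightarrow\forall p,\qquad \exists p\leftrightarrow\forall\exists p.
\end{gather*}
\end{definition}

The algebras for $\mipc$ are the \emph{monadic Heyting algebras} (see, e.g., \cite{Bez98}). Reading off the axioms, these are Heyting algebras $H$ with an interior operator $\forall$ and a quantifier $\exists$ that have the same set $K$ of fixpoints. Thus, $\forall=\inn_K$ and $\exists=\cl_K$, and we denote the algebra by $(H,K)$.

\begin{proposition}\label{prop:fmp mipc}
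$\mipc$ has the fmp.
\end{proposition}

\begin{proof}
Suppose a valuation in $(H,K)$ refutes $\varphi$. By Lemma~\ref{lem:finite}, the values of the subformulas of $\varphi$ lie in a finite sublattice $L$ of $H$ closed under $\exists$. Being finite and distributive, $L$ is a Heyting algebra, with $a\to_Lb=\inn_L(a\to b)$. The restriction of $\exists$ to $L$ is a quantifier whose set of fixpoints is $K\cap L$. Therefore, $(L,K\cap L)$ is a finite monadic Heyting algebra. Let $a,b\in L$. If $a\to b\in L$, then $a\to_Lb=a\to b$; and if $\forall a\in L$, then $\inn_{K\cap L}a=\forall a$ by Remark~\ref{rem:basic}(3). Thus, each subformula of $\varphi$ keeps its value in $(L,K\cap L)$, so $\varphi$ is refuted there.
\end{proof}

\subsection{$\ts$}

The language of $\ts$ is classical and has three boxes $\Box,\boxf,\boxp$. Their duals are written $\Diamond,\diaf,\diap$.

\begin{definition}
The logic $\ts$ extends classical logic by the $\sfour$-axioms for each of the three boxes, the \emph{tense axioms} $p\to\boxf\diap p$ and $p\to\boxp\diaf p$, and
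\begin{gather}
\Diamond p\to\diaf p, \tag{T1}\label{T1}\\
\diaf p\to\Diamond(\diaf p\wedge\diap p). \tag{T2}\label{T2}
\end{gather}
\end{definition}

\begin{remark}\label{rem:tense}
On a boolean algebra $B$, the three boxes are $\sfour$-operators iff $\Box=\inn_H$, $\boxf=\inn_K$, and $\diap=\cl_{K'}$ for sublattices $H,K,K'$ of $B$. The first tense axiom reads $a\le\inn_K\cl_{K'}a$, which holds for all $a$ iff $K'\subseteq K$. After taking complements, the second reads $\cl_{K'}\inn_Ka\le a$, which holds for all $a$ iff $K\subseteq K'$. So the tense axioms say that $K=K'$. Similarly, \eqref{T1} says that $\inn_Ka\le\inn_Ha$ for all $a$, that is, $K\subseteq H$.
\end{remark}

It remains to identify the meaning of \eqref{T2}.

\begin{lemma}\label{lem:key}
Let $K\subseteq H$ be sublattices of a boolean algebra $B$ such that $\Box=\inn_H$, $\boxf=\inn_K$, and $\diap=\cl_K$ are total. Then \eqref{T2} is valid iff the restriction of $\diap$ to $H$ is a quantifier.
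\end{lemma}

\begin{proof}
For $a,b\in B$ we have
\begin{equation}\label{eq:conj}
b\wedge\diaf a=0 \quad\text{iff}\quad \diap b\wedge a=0
\end{equation}
because both sides say that $b\le k\le\neg a$ for some $k\in K$. Now \eqref{T2} says that $\Box\neg(\diaf a\wedge\diap a)$ is disjoint from $\diaf a$, and $\Box\neg(\diaf a\wedge\diap a)$ is the largest $h\in H$ with $h\wedge\diap a\wedge\diaf a=0$. So \eqref{T2} is valid iff $h\wedge\diap a\wedge\diaf a=0$ implies $h\wedge\diaf a=0$ for all $h\in H$ and $a\in B$. By \eqref{eq:conj}, this implication is the same as
\begin{equation}\label{eq:star}
\diap(h\wedge\diap a)\wedge a=0 \quad\Longrightarrow\quad \diap h\wedge a=0.
\end{equation}

If $\diap$ is a quantifier on $H$, then $\diap(h\wedge\diap a)\wedge a=\diap h\wedge\diap a\wedge a=\diap h\wedge a$, so \eqref{eq:star} holds. Conversely, assume \eqref{eq:star}. Given $h\in H$ and $k\in K$, put $a=k\wedge\neg\diap(h\wedge k)$. Then $\diap a\le k$, so $\diap(h\wedge\diap a)\wedge a\le\diap(h\wedge k)\wedge a=0$. Therefore, $\diap h\wedge a=0$, which means that $\diap h\wedge k\le\diap(h\wedge k)$.
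\end{proof}

Consequently, the algebras for $\ts$, or \emph{$\ts$-algebras}, are the triples $(B,H,K)$ as in Lemma~\ref{lem:key} in which $\cl_K$ restricts to a quantifier on $H$.

\subsection{The temporal translation}

\begin{definition}
The translation $(-)^\natural:\mipc\to\ts$ commutes with $\bot,\wedge,\vee$, and its other clauses are
\begin{align*}
p^\natural&=\Box p, & (\varphi\to\psi)^\natural&=\Box(\neg\varphi^\natural\vee\psi^\natural),\\
(\forall\varphi)^\natural&=\boxf\varphi^\natural, & (\exists\varphi)^\natural&=\diap\varphi^\natural.
\end{align*}
For a $\ts$-algebra $\B=(B,H,K)$, let $\B^\natural=(H,K)$.
\end{definition}

\begin{proposition}\label{prop:natural}
\begin{enumerate}
\item[]
\item If $\B$ is a $\ts$-algebra, then $\B^\natural$ is a monadic Heyting algebra, and $\B^\natural\vDash\varphi$ iff $\B\vDash\varphi^\natural$.
\item Each finite monadic Heyting algebra is isomorphic to $\B^\natural$ for some finite $\ts$-algebra $\B$.
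\end{enumerate}
\end{proposition}

\begin{proof}
(1). For $a,b\in H$, the largest $h\in H$ with $h\wedge a\le b$ is $\Box(\neg a\vee b)$, so $H$ is a Heyting algebra. By Lemma~\ref{lem:key}, $(H,K)$ is a monadic Heyting algebra, in which $\forall$ and $\exists$ are the restrictions of $\boxf$ and $\diap$. The clauses of $(-)^\natural$ thus spell out the operations of $\B^\natural$. Hence, for a valuation $v$ in $\B$, we have $v(\varphi^\natural)=v'(\varphi)$, where $v'$ is the valuation in $\B^\natural$ given by $v'(p)=\Box v(p)$. Since every valuation in $\B^\natural$ has the form $v'$, the claim follows.

(2). Given a finite $(H,K)$, view $H$ as a sublattice of a finite boolean algebra $B$. Then $\inn_H,\inn_K,\cl_K$ are total on $B$, and $\cl_K$ restricts to the quantifier $\exists$ on $H$. By Lemma~\ref{lem:key}, $\B=(B,H,K)$ is a $\ts$-algebra, and $\B^\natural=(H,K)$.
\end{proof}

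\begin{theorem}\label{thm:main}
For each formula $\varphi$ of $\mipc$,
\[
\mipc\vdash\varphi \quad\text{iff}\quad \ts\vdash\varphi^\natural.
\]
\end{theorem}

\begin{proof}
If $\ts\nvdash\varphi^\natural$, then some $\ts$-algebra $\B$ refutes $\varphi^\natural$. By Proposition~\ref{prop:natural}(1), $\B^\natural$ refutes $\varphi$, so $\mipc\nvdash\varphi$. If $\mipc\nvdash\varphi$, then Propositions~\ref{prop:fmp mipc} and~\ref{prop:natural}(2) give a $\ts$-algebra $\B$ such that $\B^\natural$ refutes $\varphi$. Then $\B$ refutes $\varphi^\natural$, so $\ts\nvdash\varphi^\natural$.
\end{proof}

\section{Translations into $\mst$}\label{sec:mst}

We now turn to the other arrows of the diagram. The translations of $\ms$ and $\ts$ are handled by the pattern of Section~\ref{sec:ts}, and the remaining two by commutativity.

\subsection{$\ms$ and $\mst$}

In these two logics $\exists$ abbreviates $\neg\forall\neg$.

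\begin{definition}
\begin{enumerate}
\item[]
\item The logic $\ms$ has two boxes $\Box,\forall$. It extends classical logic by the $\sfour$-axioms for both, the axiom $p\to\forall\exists p$, and the \emph{left commutativity axiom} $\Box\forall p\to\forall\Box p$.
\item The logic $\mst$ has three boxes $\Box_F,\Box_P,\forall$. It has the axioms of $\ms$ for $\Box_F$ and $\forall$, the $\sfour$-axioms for $\Box_P$, and the tense axioms $p\to\Box_F\Diamond_Pp$ and $p\to\Box_P\Diamond_Fp$.
\end{enumerate}
\end{definition}

In an $\ms$-algebra we have $\Box=\inn_H$ and $\forall=\inn_C$ for sublattices $H$ and $C$. The fixpoints of $\exists$ are the complements of the elements of $C$. So, as in Remark~\ref{rem:tense}, the axiom $p\to\forall\exists p$ says that $C$ is a boolean subalgebra, in which case $\exists=\cl_C$. The next lemma is standard (cf.\ \cite[Sec.~2.2]{BC20}).

\begin{lemma}\label{lem:ms}
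Let $H$ be a sublattice and $C$ a boolean subalgebra of a boolean algebra $B$, with $\Box=\inn_H$ and $\forall=\inn_C$ total. Then $\exists=\cl_C$ is a quantifier on $B$, and the following are equivalent:
\begin{enumerate}
\item $\Box\forall a\le\forall\Box a$ for all $a\in B$.
\item $\Box[C]\subseteq C$.
\item $\exists[H]\subseteq H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in B$, $h\in H$, and $k\in C$. From $a\le\neg k\vee\exists(a\wedge k)\in C$ we get $\exists a\wedge k\le\exists(a\wedge k)$, so $\exists$ is a quantifier.

If (1) holds, then $\Box k=\Box\forall k\le\forall\Box k$, giving (2). If (2) holds, then $\Box\forall a$ is an element of $C$ below $\Box a$, giving (1). Also, (2) yields $h\le\Box\exists h\in C$, so $\exists h\le\Box\exists h$, giving (3). Finally, if (3) holds, then $\exists\Box k$ is an element of $H$ below $k$, so $\exists\Box k\le\Box k$, giving (2).
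\end{proof}

Thus, \emph{$\ms$-algebras} are the triples $(B,H,C)$ that satisfy the equivalent conditions of Lemma~\ref{lem:ms}. By the argument of Remark~\ref{rem:tense}, \emph{$\mst$-algebras} are those among them for which $\cl_H$ is total, with $\Box_F=\inn_H$ and $\Diamond_P=\cl_H$. In particular, finite $\ms$-algebras and finite $\mst$-algebras are the same triples.

\subsection{Finite model property}

\begin{theorem}\label{thm:fmp}
$\ts$, $\ms$, and $\mst$ have the fmp.
\end{theorem}

\begin{proof}
Take an algebra and a valuation refuting $\varphi$, and let $S$ consist of the values of the subformulas of $\varphi$ and their complements.

Suppose the algebra is a $\ts$-algebra $(B,H,K)$. By Lemmas~\ref{lem:key} and~\ref{lem:finite}, $S\cap H$ lies in a finite sublattice $L$ of $H$ closed under $\diap$. Let $B'$ be the boolean subalgebra generated by $S\cup L$, and put $H'=L$ and $K'=K\cap L$. On $H'$ the map $\cl_{K'}$ agrees with $\diap$, hence is a quantifier. So $(B',H',K')$ is a finite $\ts$-algebra.

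Suppose the algebra is an $\ms$-algebra or an $\mst$-algebra $(B,H,C)$. By Lemmas~\ref{lem:ms} and~\ref{lem:finite}, $S$ lies in a finite sublattice $L$ of $B$ closed under $\exists$. Let $B'$ be the boolean subalgebra generated by $L$, and put $H'=H\cap L$ and $C'=C\cap B'$. For $h\in H'$ we have $\exists h\in H\cap L\cap C$, so $\cl_{C'}h=\exists h\in H'$. Hence $(B',H',C')$ is a finite $\ms$-algebra, and so also an $\mst$-algebra.

In both cases $S\subseteq B'$, and each of the two sublattices $M$ of the given triple is replaced by a sublattice $M'$ with $M\cap S\subseteq M'\subseteq M$. By Remark~\ref{rem:basic}(3), this does not change any value $\inn_Ma$ or $\cl_Ma$ that belongs to $S$. Each box has the form $\inn_M$ or $\neg\cl_M\neg$, and $S$ is closed under complements. Therefore, each subformula of $\varphi$ keeps its value, and the finite algebra refutes $\varphi$.
\end{proof}

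\subsection{Translations of $\ts$ and $\ms$ into $\mst$}

\begin{definition}
The translation $(-)^\#:\ms\to\mst$ renames $\Box$ as $\Box_F$. The translation $(-)^\dagger:\ts\to\mst$ replaces $\Box$, $\boxf$, and $\boxp$ by $\Box_F$, $\Box_F\forall$, and $\forall\Box_P$, respectively. For an $\mst$-algebra $\B=(B,H,C)$, let $\B^\dagger=(B,H,H\cap C)$.
\end{definition}

\begin{proposition}\label{prop:dagger}
\begin{enumerate}
\item[]
\item If $\B$ is an $\mst$-algebra, then $\B^\dagger$ is a $\ts$-algebra, and $\B^\dagger\vDash\varphi$ iff $\B\vDash\varphi^\dagger$.
\item Each finite $\ts$-algebra is $\B^\dagger$ for some finite $\mst$-algebra $\B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). Put $K=H\cap C$. By Lemma~\ref{lem:ms}, $\Box_F\forall a$ and $\exists\Diamond_Pa$ belong to $K$, and $\Box_F\forall a\le a\le\exists\Diamond_Pa$. Since both composites are monotone and fix $K$ pointwise,
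\begin{equation}\label{eq:composite}
\inn_K=\Box_F\forall \quad\text{and}\quad \cl_K=\exists\Diamond_P.
\end{equation}
In particular, $\cl_K$ agrees on $H$ with the quantifier $\exists$, so $\B^\dagger$ is a $\ts$-algebra by Lemma~\ref{lem:key}. By \eqref{eq:composite}, its three boxes are $\Box_F$, $\Box_F\forall$, and $\forall\Box_P$. Thus, under any valuation, the value of $\varphi$ in $\B^\dagger$ is the value of $\varphi^\dagger$ in $\B$.

(2). Let $(B,H,K)$ be a finite $\ts$-algebra and $C$ the boolean subalgebra generated by $K$. Each element of $C$ is a finite meet of elements $\neg k\vee l$ with $k,l\in K$. If $h\in H$ and $h\le\neg k\vee l$, then $\cl_Kh\wedge k=\cl_K(h\wedge k)\le l$ by Lemma~\ref{lem:key}, so $\cl_Kh\le\neg k\vee l$. Therefore, $\cl_Ch=\cl_Kh$ for all $h\in H$. This gives $\cl_C[H]\subseteq H$ and $H\cap C=K$. So $\B=(B,H,C)$ is an $\mst$-algebra with $\B^\dagger=(B,H,K)$.
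\end{proof}

\begin{theorem}\label{thm:dagger sharp}
\begin{enumerate}
\item[]
\item $\ts\vdash\varphi$ iff $\mst\vdash\varphi^\dagger$.
\item $\ms\vdash\varphi$ iff $\mst\vdash\varphi^\#$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). If an $\mst$-algebra $\B$ refutes $\varphi^\dagger$, then the $\ts$-algebra $\B^\dagger$ refutes $\varphi$. If $\ts\nvdash\varphi$, then by Theorem~\ref{thm:fmp} and Proposition~\ref{prop:dagger}(2) some $\B^\dagger$ refutes $\varphi$, and so $\B$ refutes $\varphi^\dagger$.

(2). If an $\mst$-algebra refutes $\varphi^\#$, then forgetting $\Box_P$ gives an $\ms$-algebra refuting $\varphi$. If $\ms\nvdash\varphi$, then by Theorem~\ref{thm:fmp} a finite $\ms$-algebra refutes $\varphi$. It is also an $\mst$-algebra, and as such it refutes $\varphi^\#$.
\end{proof}

\subsection{Translations of $\mipc$ into $\ms$ and $\mst$}

\begin{definition}
The translations $(-)^t:\mipc\to\ms$ and $(-)^\flat:\mipc\to\mst$ treat letters and connectives as $(-)^\natural$ does, except that $(-)^\flat$ writes $\Box_F$ for $\Box$. Their modal clauses are
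\begin{align*}
(\forall\varphi)^t&=\Box\forall\varphi^t, & (\exists\varphi)^t&=\exists\varphi^t,\\
(\forall\varphi)^\flat&=\Box_F\forall\varphi^\flat, & (\exists\varphi)^\flat&=\Diamond_P\exists\varphi^\flat.
\end{align*}
\end{definition}

\begin{theorem}
For each formula $\varphi$ of $\mipc$, the formulas $\varphi^{t\#}$, $\varphi^{\natural\dagger}$, and $\varphi^\flat$ are provably equivalent in $\mst$. Moreover,
\[
\mipc\vdash\varphi \quad\text{iff}\quad \ms\vdash\varphi^t \quad\text{iff}\quad \mst\vdash\varphi^\flat.
\]
\end{theorem}

\begin{proof}
Fix a valuation in an $\mst$-algebra $(B,H,C)$. We show by induction on $\varphi$ that the three formulas have a common value, which lies in $H$. Apart from $\exists$, the three translations have the same clauses, and these produce elements of $H$. If $\varphi=\exists\psi$ and $h\in H$ is the common value for $\psi$, then the three values for $\varphi$ are $\exists h$, $\exists\Diamond_Ph$, and $\Diamond_P\exists h$. They coincide because $\exists h\in H$ and $\Diamond_P$ fixes $H$ pointwise. This proves the first claim.

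By Theorems~\ref{thm:main} and~\ref{thm:dagger sharp}, $\mipc\vdash\varphi$ iff $\mst\vdash\varphi^{\natural\dagger}$, and $\ms\vdash\varphi^t$ iff $\mst\vdash\varphi^{t\#}$. The second claim now follows from the first.
\end{proof}

\section{Connection with relational semantics}

All the statements about the diagram have now been proved. We finish by deriving the Kripke completeness theorems on which \cite{BC20} is based. (That paper obtains them from canonicity, which we neither use nor reprove.)

A frame for $\ms$ or $\mst$ is a set $X$ with a quasi-order $R$ and an equivalence relation $E$ such that $xEyRz$ implies $xRuEz$ for some $u$. A frame for $\ts$ is a set $X$ with quasi-orders $R\subseteq Q$ such that $xQy$ implies $xRzE_Qy$ for some $z$, where $E_Q=Q\cap Q^{-1}$. The relation $R$ interprets $\Box$ and $\Box_F$, while $E$ interprets $\forall$ and $Q$ interprets $\boxf$. The past boxes are interpreted by the converse relations. A frame for $\mipc$ is a frame for $\ts$ in which $R$ is a partial order. In it formulas denote $R$-upsets, $\forall$ is the box of $Q$, and $\exists U=E_Q[U]$.

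\begin{corollary}
Each non-theorem of $\mipc$, $\ms$, $\ts$, or $\mst$ is refuted on a finite frame for that logic.
\end{corollary}

\begin{proof}
Let $\B=(\wp(X),H,C)$ be a finite $\mst$-algebra. For a sublattice $M$ of $\wp(X)$, define a quasi-order by $xR_My$ iff $y\in\cl_M\{x\}$. Then $\cl_MU=R_M[U]$, so $M$ is the lattice of $R_M$-upsets and $\inn_M$ is the box of $R_M$. Put $R=R_H$, $E=R_C$, and $Q=R_{H\cap C}$. Since $C$ is closed under complements, $E$ is symmetric. By \eqref{eq:composite}, $Q[U]=E[R[U]]$ for all $U\subseteq X$.

The set $E[R[x]]$ is an $R$-upset containing $E[x]$, so $(X,R,E)$ is a frame for $\ms$ and $\mst$, and its algebra is $\B$. From $Q[x]=E[R[x]]$ we get $R\subseteq Q$ and $E\subseteq E_Q$, and then that $(X,R,Q)$ is a frame for $\ts$. Its algebra is $\B^\dagger$. The three classical cases now follow from Theorem~\ref{thm:fmp} and Proposition~\ref{prop:dagger}(2).

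For $\mipc$, take a finite refuting algebra $(H,K)$ and let $X$ be the set of join-irreducibles of $H$. The proofs of Propositions~\ref{prop:natural}(2) and~\ref{prop:dagger}(2) give $\B$ as above with $H\cap C=K$. Since $H$ separates the points of $X$, the relation $R$ is a partial order. For $U\in H$ we have $Q[U]=E[U]\subseteq E_Q[U]\subseteq Q[U]$, so $\cl_KU=E_Q[U]$. Thus, $(H,K)$ is the algebra of upsets of the $\mipc$-frame $(X,R,Q)$.
\end{proof}

\end{document}
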